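\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Higher order superconvergence and regularity]{Higher order superconvergence and regularity of densities in free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be the density of the free convolution of two arbitrary nondegenerate measures, either additive on the line or multiplicative on the half-line or the circle. We show that, away from finitely many points, $p^3$ is locally a difference of convex functions, and the singular part of $(p^3)''$ consists of one atom at each cubic cusp. More generally, the derivative of order $k+1$ of $p^q$ is a measure when $q\ge3k$. In limit theorems for arbitrary infinitesimal arrays these derivatives converge in total variation, even across the zeros of the limit density, provided that $q>3k$ or that no cusp is present. The threshold $3k$ is optimal.
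\end{abstract}

\maketitle

\section{Introduction}

Consider an infinitesimal triangular array of freely independent random variables, and suppose that the sums, or the products, along its rows converge in distribution. In free probability one can then expect the densities to converge as well. This was discovered for the central limit theorem in \cite{BV95}, where it was named \emph{superconvergence}. For identically distributed rows and any nondegenerate limit $\mu$, Bercovici, Wang, and Zhong proved that the densities converge uniformly on compact sets avoiding a set $D_\mu$ with at most one point; see \cite{BWZ18} for sums and \cite{BWZ} for products. For general rows, it is shown in \cite{BHWZ} that the densities converge with all their derivatives on compact intervals where the limit density is positive. The stability theorems of \cite{Kargin,BES16} for two summands are likewise confined to the bulk.

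Smooth convergence must fail at the zeros of the density, since the limit itself is not smooth there. Biane \cite{Bi97} showed that the density $p$ of a free convolution with a semicircular law is $O(|x-x_0|^{1/3})$ near a zero $x_0$, and in fact that $(p^3)'$ is bounded. The cubic root bound was extended in \cite{BWZ} to all three free convolutions when one factor is infinitely divisible. Precise square root and cubic root asymptotics are known for factors whose densities are of Jacobi type \cite{BES20,Ji,Mor}.

In this paper we determine how many derivatives of a power of $p$ survive at the zeros, in both the regularity and the convergence problem. Let $\mu$ be the free additive or multiplicative convolution of two \emph{arbitrary} nondegenerate measures, and let $I$ be a compact interval avoiding the finite set $D_\mu$ where the Cauchy transform of $\mu$ is unbounded. At every zero $x_0\in I$ of the density, the two-sided limit
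\[
c(x_0)=\lim_{x\to x_0}\frac{p(x)}{|x-x_0|^{1/3}}
\]
exists and is finite. We call $x_0$ a \emph{cusp} if $c(x_0)>0$. Theorem \ref{thm:reg} shows that $(p^3)'$ is not merely bounded on $I$ but has bounded variation, and that
\[
(p^3)''=(\text{an integrable function})+\sum_{\text{cusps }x_0}2c(x_0)^3\delta_{x_0}.
\]
More generally, $(p^q)^{(k)}$ has bounded variation for every integer $k\ge1$ and every real $q\ge3k$. Suppose next that $\mu$ is the limit of the row convolutions of an infinitesimal array, with no assumption of identical distribution, and let $p_n$ be their densities. Theorem \ref{thm:array} shows that, on $I$,
\[
(p_n^q)^{(k)}\to(p^q)^{(k)}\ \text{uniformly},\qquad
(p_n^q)^{(k+1)}\to(p^q)^{(k+1)}\ \text{in total variation}
\]
if $q>3k$, and also if $q=3k$ and $I$ contains no cusp. The densities themselves converge uniformly on $I$ in all cases. These ranges of exponents cannot be enlarged. As far as we know, the bounded variation of $(p^3)'$ is new even for convolutions with a semicircular law.

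The difficulty is that the support may have infinitely many components, and edges and cusps may accumulate at all scales, so their contributions have to be summed. We approximate the subordination equation by a cubic equation, an idea familiar from the study of the Dyson equation \cite{AEK} and used in \cite{Mor}. The cubic model has a monotone quantity that controls $(p^3)''$ up to an error. To integrate the error we count the places where it can be large. The count rests on a symmetrization over triples of points, modeled on that of Melnikov and Verdera \cite{MV}.

Section \ref{sec:sub} reviews subordination and introduces coordinates in which the three convolutions look alike. The cubic approximation is in Section \ref{sec:cubic} and the counting argument is in Section \ref{sec:count}. Section \ref{sec:reg} treats cusps and regularity, Section \ref{sec:super} treats superconvergence, and Appendix \ref{app} shows that the results are sharp.

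\section{Free convolutions and subordination}\label{sec:sub}

We write $\star$ for any of the operations $\boxplus$ on $\R$, $\boxtimes$ on $\R_+=[0,+\infty)$, and $\boxtimes$ on $\T$. A probability measure $\nu$ is \emph{nondegenerate} if it is not a point mass. Define $F_\nu$ in the additive case, and $\eta_\nu$ in the multiplicative cases, by
\[
\frac1{F_\nu(w)}=\int\frac{d\nu(t)}{w-t},\qquad
\frac1{1-\eta_\nu(w)}=\int\frac{d\nu(t)}{1-tw}.
\]
With $\HH$ the upper half-plane and $\mathbb D$ the unit disk, we use the following notation.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 &\Omega&z(x)&T_x(w)&h_\nu(w)&g_\nu\\ \hline
\R&\HH&x&w+x&F_\nu(w)-w&-1/(\pi F_\nu)\\
\R_+&\HH&e^x&e^xw&\eta_\nu(w)/w&1/(\pi(1-\eta_\nu))\\
\T&\mathbb D&e^{ix}&e^{ix}w&\eta_\nu(w)/w&i(1+\eta_\nu)/(2\pi(1-\eta_\nu))
\end{array}
\]
For nondegenerate $\nu$, we have $h_\nu:\Omega\to\Omega$ and $g_\nu:\Omega\to\HH$. The map $h_\nu$ can be an automorphism only if $\nu$ is supported on two points.

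Points of $\R$, $(0,+\infty)$, and $\T$ are written as $x$, $e^{-x}$, and $e^{-ix}$, respectively, with $x\in\R$. Wherever $g_\nu$ has finite continuous boundary values, $\nu$ is absolutely continuous, and its density in the coordinate $x$ is $p_\nu(x)=\Im g_\nu(z(x))$. Our regularity and convergence statements are unaffected by smooth changes of variable and by smooth positive factors, so they also apply to the density relative to Lebesgue measure on $(0,+\infty)$.

Let $\mu_1,\mu_2$ be nondegenerate and let $\mu=\mu_1\star\mu_2$. Denote by $D_\mu$ the set of those $x$ for which $g_\mu$ is unbounded near $z(x)$. It corresponds to finitely many points, each of them the sum, or product, of two atoms satisfying $\mu_1(\{t_1\})+\mu_2(\{t_2\})\ge1$ \cite{Bel,Ji,BBH23}. Unless otherwise stated, we assume that
\begin{equation}\label{eq:hyp}
\mu_1\text{ and }\mu_2\text{ are not both supported on two points.}
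\end{equation}
The next statement collects results of \cite{Bi98,BB07} and \cite[Section 3]{BBH22}.

\begin{thm}\label{thm:sub}
There are analytic maps $\omega_1,\omega_2:\Omega\to\Omega$ such that $g_\mu=g_{\mu_j}\circ\omega_j$, and $F_\mu=\omega_1+\omega_2-z$ or $z\eta_\mu=\omega_1\omega_2$, according to the case. They extend continuously to the points $z(x)$, $x\in\R$, with values in the closure of $\Omega$ in the Riemann sphere. The value $\omega_1(z(x))$ is the Denjoy--Wolff point of
\[
\varphi_x=T_x\circ h_{\mu_2}\circ T_x\circ h_{\mu_1},
\]
and symmetrically for $\omega_2$.
\end{thm}

Along with $(\mu_1,\mu_2)$, we consider a sequence $(\mu_{1,n},\mu_{2,n})$ that converges to it weakly. The associated objects carry an index $n$. By a theorem of Heins \cite{Heins} (see \cite[Theorem 1.1]{BBH22}), if analytic self-maps of $\mathbb D$ converge pointwise to a self-map other than the identity, then their Denjoy--Wolff points converge. Hence
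\begin{equation}\label{eq:joint}
\omega_{j,n}(z(x_n))\to\omega_j(z(x))\quad\text{whenever }x_n\to x.
\end{equation}

Suppose that $\omega_1(z(x))\in\Omega$. Then $\omega_2(z(x))=T_xh_{\mu_1}(\omega_1(z(x)))\in\Omega$ and $p_\mu(x)>0$. By (\ref{eq:hyp}), the fixed point of $\varphi_x$ is attracting. For complex parameters near $x$, and for large $n$, Rouch\'e's theorem provides a unique nearby fixed point, which is analytic in the parameter and converges uniformly as $n\to\infty$. Thus, \emph{near such a point $x$ the densities are analytic and converge with all their derivatives}.

It remains to study a point $x_0\notin D_\mu$ at which both values $\alpha_j=\omega_j(z(x_0))$ lie on $\partial\Omega$. Choose M\"obius maps $\iota_j$ of $\HH$ onto $\Omega$ with $\iota_j(0)=\alpha_j$, and set
\begin{gather*}
w_j(x)=\iota_j^{-1}(\omega_j(z(x_0+x))),\qquad S_j(x,\cdot)=\iota_j^{-1}T_{-x}\iota_j,\\
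H_1=\iota_2^{-1}T_{x_0}h_{\mu_1}\iota_1,\qquad H_2=\iota_1^{-1}T_{x_0}h_{\mu_2}\iota_2.
\end{gather*}
In these coordinates we write $p(x)$ for $p_\mu(x_0+x)$, and
\[
\varphi_x=S_1(-x,\cdot)\circ H_2\circ S_2(-x,\cdot)\circ H_1.
\]
Let $X_j(w)=-\partial_xS_j(0,w)$ be the generator of the group $T_x$ in the coordinate $w_j$. Define $\Gamma(x,w_1,w_2)$ by substituting $\iota_1(w_1)+\iota_2(w_2)-z(x_0+x)$ for $F_\nu$, or $\iota_1(w_1)\iota_2(w_2)/z(x_0+x)$ for $\eta_\nu$, in the last column of the table. The same $\iota_j$, $S_j$, and $\Gamma$ are used for all $n$.

\begin{lem}\label{lem:chart}
Each $H_j$ has nontangential limit $0$ and a finite angular derivative $\lambda_j$ at $0$. After possibly exchanging the indices, $X_2(0)>0$. The function $\Gamma$ is analytic near the origin and real for real arguments. The derivatives $\Gamma_j=\partial\Gamma/\partial w_j$ at the origin satisfy
\begin{equation}\label{eq:gamma}
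\Gamma_1>0,\qquad X_1(0)\Gamma_1=X_2(0)\Gamma_2.
\end{equation}
\end{lem}

\begin{proof}
The map $H_2\circ H_1$ has angular derivative at most $1$ at its Denjoy--Wolff point $0$. By the Julia--Carath\'eodory theorem \cite{Shapiro} and the chain rule, $H_1$ has a finite angular derivative at $0$, with some boundary value $\xi$, and $H_2$ has a finite angular derivative at $\xi$, with value $0$. Then $\xi$ is a boundary fixed point of $H_1\circ H_2$ with derivative at most $1$, so $\xi=0$.

We claim that one of the points $\alpha_j$ has the form $z(x)$. This is clear on $\T$. On $\R$, the equalities $\alpha_1=\alpha_2=\infty$ would contradict $h_{\mu_1}(iy)/y\to0$ as $y\to\infty$. On $\R_+$, we have
\[
h_{\mu_j}(w)=b+\int_{(0,+\infty)}\frac{d\rho(t)}{t-w}
\]
with $b\ge0$ and $\rho$ a nonzero positive measure \cite[Lemma 2.2]{BWZ}. In particular, $wh_{\mu_j}(w)\to0$ nontangentially at $0$, which excludes an infinite value at $0$ with finite angular derivative. So $\alpha_1\in(-\infty,0]$ implies $\alpha_2\in(0,+\infty)$, and symmetrically. If $\alpha_1=\infty$, then $\alpha_2\in[0,+\infty)$, and $\alpha_2=0$ is ruled out by the preceding sentence. This proves the claim.

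We may thus assume that $\alpha_2$ has the form $z(x)$, so $X_2(0)>0$. Then $\Gamma$ is holomorphic near the origin as a map into the sphere, and $\Gamma(0,\cdot,0)$ is an automorphism of $\HH$. Its value at the origin is finite because $x_0\notin D_\mu$, and therefore $\Gamma_1>0$. The last identity follows by differentiating $\Gamma(x,S_1(-t,w_1),S_2(t,w_2))=\Gamma(x,w_1,w_2)$ in $t$.
\end{proof}

By (\ref{eq:joint}), we can choose a compact interval $I_0$ centered at $0$ such that $x$, $w_j(x)$, and $w_{j,n}(x)$ are as small as we please for $x$ near $I_0$ and for large $n$. There the convolutions are absolutely continuous, and
\begin{equation}\label{eq:p}
p(x)=\Im\Gamma(x,w_1(x),w_2(x)),
\end{equation}
with the same formula for $p_n$. In particular, $p(0)=0$, and $p_n\to p$ uniformly on $I_0$.

\emph{All estimates below hold for $(\mu_1,\mu_2)$ and for $(\mu_{1,n},\mu_{2,n})$, $n$ large, with the same constants.} We usually omit $n$. The symbols $\lesssim$, $\asymp$, and $O(\cdot)$ refer to such constants, which may depend on the exponents and orders of differentiation involved.

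Let $U=\{x\in I_0:p(x)>0\}$. For $x\in U$, write $w_j(x)=u_j+iv_j$, $u=u_1$, and $v=v_1$. We have
\begin{equation}\label{eq:system}
H_1(w_1(x))=S_2(x,w_2(x)),\qquad H_2(w_2(x))=S_1(x,w_1(x)).
\end{equation}
Let $\sigma_j$ be the Nevanlinna measure of $H_j$ on $\R\cup\{\infty\}$, so $\sigma_{j,n}\to\sigma_j$ weakly. Set
\[
\phi_w(s)=\frac1{s-w},\qquad f_w(s)=\frac{\sqrt{1+s^2}}{s-w},
\]
with $\phi_w(\infty)=0$ and $f_w(\infty)=1$. With $H_j$ extended to $-\HH$ by reflection,
\begin{equation}\label{eq:nev}
H_j(w)-H_j(w')=(w-w')\int f_wf_{w'}\,d\sigma_j,\qquad f_{w'}-f_w=(w'-w)f_w\phi_{w'}.
\end{equation}

Represent $S_j(x,\cdot)$ by a matrix in $SL_2(\R)$ that is analytic in $x$ and equals the identity at $x=0$, and let $J_j(x,w)$ be the corresponding denominator. Then
\[
J_j(x,w)J_j(y,w')\bigl(S_j(x,w)-S_j(y,w')\bigr)=w-w'-(x-y)Q_j(x,y,w,w').
\]
Here $Q_j$ is analytic, real for real arguments, and symmetric in $(x,w)$ and $(y,w')$, and $Q_j(x,x,w,w)=X_j(w)$. Abbreviate $J_j(x)=J_j(x,w_j(x))$, a number close to $1$, and define the vectors
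\[
e_1(x)=J_2(x)f_{w_1(x)}\in L^2(\sigma_1),\quad e_2(x)=J_1(x)f_{w_2(x)}\in L^2(\sigma_2),\quad e=e_1\otimes e_2.
\]
For $x,y\in U$, set
\[
K_j=\langle e_j(x),e_j(y)\rangle,\qquad K=K_1K_2,\qquad a_j=w_j(x)-\overline{w_j(y)}.
\]
Evaluate $Q_j$ at $(x,y,w_j(x),\overline{w_j(y)})$, and let $N(x,y)=Q_1+K_2Q_2$. Relations (\ref{eq:system}) and (\ref{eq:nev}) give
\begin{gather}
K_1a_1=a_2-(x-y)Q_2,\qquad K_2a_2=a_1-(x-y)Q_1,\label{eq:K12}\\
(1-K)a_1=(x-y)N(x,y).\label{eq:K}
\end{gather}
For $x=y$, we obtain $\|e_1\|^2=v_2/v_1$ and $\|e_2\|^2=v_1/v_2$, so $e(x)$ is a unit vector. This is a form of the identity underlying the stability analysis in \cite{BES16}. The number $N(x)=N(x,x)$ is real.

Denote by $\E_{j,x}$ and $\Var_{j,x}$ the expectation and variance relative to the probability measure proportional to $|f_{w_j(x)}|^2\,d\sigma_j$.

\begin{lem}\label{lem:var}
If $I_0$ is sufficiently small, then the following hold.
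\begin{enumerate}
\item $v_1\asymp v_2\asymp p$ and $\|e_j\|\asymp N(x)\asymp1$ on $U$.
\item Suppose that $x,y_1,\dots,y_m\in U$ and $\Theta_j=\sum_{l=1}^mc_{jl}\phi_{w_j(y_l)}$, where $|c_{jl}|\asymp1$ and $|\arg c_{jl}|\le1/2$. Then
\[
\sum_j\Var_{j,x}\Theta_j\gtrsim m^2+\sum_j\E_{j,x}|\Theta_j|^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $|f_w|\gtrsim1$ for small $w$, we have $\|e_j\|\gtrsim1$. The product of the two norms is $1$, so $\|e_j\|\asymp1$ and $v_1\asymp v_2$. Formula (\ref{eq:p}) gives $p\lesssim v$, and the Nevanlinna representation of $g_{\mu_1}\circ\iota_1$ gives $p\gtrsim v$. As $I_0$ shrinks, (\ref{eq:gamma}) and (\ref{eq:p}) yield
\[
N(x)=X_1(0)+X_2(0)\frac{v_1}{v_2}+o(1)=\frac{X_2(0)}{\Gamma_1}\frac{p}{v_2}+o(1).
\]
This proves (1).

The limit measures $\sigma_j$ have no atom at $0$, by Lemma \ref{lem:chart}. By (\ref{eq:hyp}), one of them is not a point mass. For that index $j$, choose disjoint closed arcs $\Sigma,\Sigma'$ of $\R\cup\{\infty\}$ that avoid $0$ and whose interiors have positive measure. Their probabilities for $\E_{j,x}$ are bounded below. For $s\in\Sigma$ and $s'\in\Sigma'$,
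\[
\phi_w(s)-\phi_w(s')=\frac{1/s-1/s'}{(1-w/s)(1-w/s')},
\]
and the denominator is close to $1$. Hence $|\Theta_j(s)-\Theta_j(s')|\gtrsim m$ and $\Var_{j,x}\Theta_j\gtrsim m^2$. For either index, there is a fixed arc with probability bounded below on which $|\Theta_j|\lesssim m$. Therefore $|\E_{j,x}\Theta_j|^2\lesssim m^2+\Var_{j,x}\Theta_j$, and (2) follows.
\end{proof}

\section{Approximation by a cubic equation}\label{sec:cubic}

For $x\in U$ and $m=1,2,3$, set
\[
\beta_m=v^m\Bigl(1+\sum_j\E_{j,x}|\phi_{w_j(x)}|^m\Bigr),\qquad A=\beta_2/v^2\ge1.
\]
These are moments of a bounded function relative to a measure of mass $3$, so
\begin{equation}\label{eq:moments}
\beta_3\lesssim\beta_2\lesssim\beta_1\lesssim1,\qquad\beta_1^2\lesssim\beta_2,\qquad\beta_1\beta_2\lesssim\beta_3.
\end{equation}
Write $\Delta=1-\varphi_x'(w_1(x))=|\Delta|e^{-i\theta}$, where $|\theta|<\pi/2$, and define
\[
R=v|\Delta|,\qquad W=\frac{v^2}\Delta,\qquad\chi=1+2\cos2\theta,\qquad\eps=\beta_1+\frac{\beta_3}{|\Delta|}.
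\]
We set $W=0$ on $I_0\setminus U$. Note that $|W|=v^3/R$, and that $\chi$ vanishes precisely when $\theta=\pm\pi/3$.

\begin{lem}\label{lem:Delta}
We have $|\Delta|\lesssim\beta_1$, $\Re\Delta\asymp\beta_2$, $|W|\asymp(\cos\theta)/A\le1$, and $\eps\lesssim\min\{\cos\theta,\beta_3/\beta_2\}$.
\end{lem}

\begin{proof}
Since $f_w/\overline{f_w}=1+2i(\Im w)\phi_w$,
\begin{equation}\label{eq:lambda}
1-\Delta=\int e(x)^2\,d(\sigma_1\times\sigma_2)=\prod_j\frac{J_j(x)}{\overline{J_j(x)}}\,\E_{j,x}[1+2iv_j\phi_{w_j}].
\end{equation}
Here $J_j/\overline{J_j}=1+O(|x|v)$, so $|\Delta|\lesssim\beta_1$. The function $1+2iv_j\phi_{w_j}$ is unimodular, so its mean has squared modulus $1-4v_j^2\Var_{j,x}\phi_{w_j}$. Lemma \ref{lem:var}(2) gives $1-|1-\Delta|^2\asymp\beta_2$. Thus $2\Re\Delta=1-|1-\Delta|^2+|\Delta|^2\asymp\beta_2$, that is, $|\Delta|\cos\theta\asymp v^2A$. The estimates of $\eps$ follow from this and (\ref{eq:moments}), using $\beta_1\lesssim\beta_2/\beta_1\lesssim\beta_2/|\Delta|$ for the first.
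\end{proof}

\begin{prop}\label{prop:cubic}
Let $P=p^3$. On $U$, we have
\begin{gather}
R\frac{v'}v=N\sin\theta+O(\beta_1),\qquad R\frac{W'}W=iN\chi e^{i\theta}+O(\eps),\label{eq:ode}\\
|P'|\lesssim|W|,\qquad|P^{(m)}|\lesssim(|\chi|+\eps)\frac{v^3}{R^m},\quad m\ge2.\label{eq:Pm}
\end{gather}
\end{prop}

\begin{proof}
Fix $x\in U$. Given a self-map $H$ of $\HH$ and a base point $w\in\HH$, normalize $H$ so that it fixes $i$:
\[
\widetilde H(\zeta)=\frac{H(\Re w+\zeta\Im w)-\Re H(w)}{\Im H(w)}.
\]
Let $\E$ refer to the probability measure proportional to $|f_w|^2d\sigma$, where $\sigma$ is the Nevanlinna measure of $H$. Set $\xi=(\Im w)\phi_w$, so $|\xi|\le1$ and $\Im\xi=|\xi|^2$. For $|\zeta-i|\le1/2$, (\ref{eq:nev}) gives
\[
\widetilde H(\zeta)=\zeta+(1+\zeta^2)\,\E\frac{\xi}{1-(\zeta-i)\xi}
=\zeta+(1+\zeta^2)\bigl(\E\Re\xi+\zeta\,\E|\xi|^2\bigr)+O(\E|\xi|^3).
\]
Apply this to the four factors of $\varphi_x$, at the successive images of $w_1(x)$. For the two M\"obius factors we have $\xi=O(v)$, because their poles stay away from the origin. So each normalized factor has the form
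\begin{equation}\label{eq:form}
\zeta+(1+\zeta^2)(b+a\zeta)+O(\beta_3),\qquad a,b\in\R,\quad b=O(\beta_1),\quad a=O(\beta_2),
\end{equation}
on a fixed hyperbolic disk about $i$, which it maps into itself. By (\ref{eq:moments}), this form is preserved by composition, the new coefficients being $b+b'$ and $a+a'+2bb'$. Hence $\widetilde\varphi_x$ has the form (\ref{eq:form}). Differentiation at $i$ shows that $\Delta=2a-2ib+O(\beta_3)$, and therefore
\[
\widetilde\varphi_x(\zeta)=\zeta+|\Delta|\Pi_\theta(\zeta)+O(\beta_3),\qquad\Pi_\theta(\zeta)=\tfrac12(1+\zeta^2)(\sin\theta+\zeta\cos\theta).
\]

Next let $t$ be complex, and suppose that $|t|/v$ and $|w-w_1(x)|/v$ are less than a small constant. Then $w^*=S_2(-x-t,H_1(w))$ satisfies $|w^*-w_2(x)|\le v_2/2$. There, $H_2'(w^*)=\|f_{w_2(x)}\|^2(1+O(\beta_1))$ by (\ref{eq:nev}). Consequently,
\begin{align*}
\partial_t\varphi_{x+t}(w)&=X_1(\varphi_{x+t}(w))+\partial_wS_1(-x-t,H_2(w^*))\,H_2'(w^*)X_2(w^*)\\
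&=Q_1+\|e_2(x)\|^2Q_2+O(\beta_1)=N(x)+O(\beta_1).
\end{align*}
Since $w_1'=\partial_x\varphi_x(w_1)/\Delta$, this proves the first formula in (\ref{eq:ode}). It also shows that, on a fixed bidisk about $(i,0)$,
\[
\Psi(\zeta,\tau):=\frac{\varphi_{x+R\tau}(u+v\zeta)-(u+v\zeta)}R=\Pi_\theta(\zeta)+N\tau+O(\eps).
\]

The analytic function $\Psi$ is bounded, $\Psi(i,0)=0$, and $\partial_\zeta\Psi(i,0)=\Pi_\theta'(i)=-e^{-i\theta}$. So $\Psi=0$ has an analytic solution $\zeta(\tau)$ on a fixed disk about $0$, with $\zeta(0)=i$. On a smaller fixed disk,
\[
\zeta(\tau)=Z_\theta(N\tau)+O(\eps),\quad\text{where }\Pi_\theta(Z_\theta(\tau))=-\tau,\ Z_\theta(0)=i.
\]
For real $\tau$, uniqueness of the fixed point in $\HH$ gives $w_1(x+R\tau)=u+v\zeta(\tau)$, and
\[
\frac{\Delta(x+R\tau)}{|\Delta(x)|}=-\partial_\zeta\Psi(\zeta(\tau),\tau)=-\Pi_\theta'(Z_\theta(N\tau))+O(\eps).
\]
The error is analytic and $O(\eps)$ on a complex disk, so it can be differentiated. Using $Z_\theta'(0)=e^{i\theta}$ and $\Pi_\theta''(i)=i(2e^{-i\theta}+e^{i\theta})$, we find that
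\[
R\Delta'/\Delta=-iN(2e^{i\theta}+e^{3i\theta})+O(\eps).
\]
Together with $W'/W=2v'/v-\Delta'/\Delta$, this gives the second formula in (\ref{eq:ode}).

Finally, $w_2(x+R\tau)$ continues analytically to the same disk as $u_2+v_2\zeta(\tau)+O(v\beta_1)$, by (\ref{eq:form}) and $R\lesssim v\beta_1$. Expanding $\Gamma$ at the real point $(x,u_1,u_2)$, we see that $p$ continues analytically as well, and
\[
p(x+R\tau)=p(x)\bigl(Y_\theta(N\tau)+O(\eps)\bigr),\qquad Y_\theta(\tau)=\frac{Z_\theta(\tau)-\overline{Z_\theta(\bar\tau)}}{2i}.
\]
For $\theta=\pm\pi/3$, the polynomial $4\Pi_\theta$ equals $(\zeta\pm1/\sqrt3)^3$ plus a real constant. Then $Z_\theta\pm1/\sqrt3$ moves along a ray for real $\tau$, and $Y_\theta^3$ is an affine function. Since $|\chi|\asymp\bigl||\theta|-\pi/3\bigr|$, in general $Y_\theta^3$ is affine up to $O(|\chi|)$. Cauchy's estimates now yield (\ref{eq:Pm}).
\end{proof}

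\section{Counting separated points}\label{sec:count}

For $x,y\in U$ and $r>0$, define
\begin{gather*}
d=d(x,y)=|a_1|+|a_2|,\qquad M=M(x,y)=1+\sum_j\E_{j,x}|\phi_{w_j(y)}|^2,\\
m_x(r)=r^2+\sum_j\E_{j,x}\min\{r^2|\phi_{w_j(x)}|^2,1\}.
\end{gather*}
Since $|f_w\phi_{w'}|=|f_{w'}\phi_w|$, we have $M(x,y)\asymp M(y,x)\lesssim A(x)+A(y)$.

\begin{lem}\label{lem:two}
We have $|x-y|\lesssim d$, and $M\ge m_x(r)/(4r^2)$ for $r\ge d$. Moreover,
\[
\|e_j(x)-e_j(y)\|^2\lesssim\min\{d^2M,\ m_x(d)+m_y(d)\}.
\]
\end{lem}

\begin{proof}
The first estimate follows from (\ref{eq:K12}), since $Q_2$ is close to $X_2(0)>0$. Let $w=w_j(x)$ and $w'=w_j(y)$, so $|w-w'|\le d$. The second estimate follows from $|\phi_{w'}|\ge\frac12\min\{|\phi_w|,1/r\}$. The factors $J_1,J_2$ change by $O(d)$ between $x$ and $y$, so (\ref{eq:nev}) gives the bound $d^2M$. Where $|s-w|\le|s-w'|$, we have $|\phi_{w'}|\le\min\{|\phi_w|,2/|w-w'|\}$, and thus
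\[
|f_w-f_{w'}|^2\le4|f_w|^2\min\{d^2|\phi_w|^2,1\}.
\]
The symmetric inequality holds elsewhere, and the last bound follows.
\end{proof}

Let $\delta>0$ be small. Until it is fixed in the proof of Proposition \ref{prop:count}, the implied constants do not depend on $\delta$. We say that $x,y\in U$ are \emph{separated} if
\[
v(x)+v(y)\le\delta\,d(x,y).
\]
No point is separated from itself. Define $\ell(x)$ by $m_x(\ell(x))=\delta^2$. Then $\ell(x)\le\delta$ and $\ell(x)^2A(x)\ge\delta^2$. A \emph{window} of size $\ell$ is a finite set of pairwise separated points, with diameter at most $\delta^3\ell$, on which $\ell\le\ell(x)<2\ell$.

\begin{lem}\label{lem:window}
For each window there are positive numbers $\varrho,N_0\asymp1$ such that any two distinct points $x,y$ of the window satisfy the following.
\begin{enumerate}
\item $d\le\ell$, $M\gtrsim\delta^2/\ell^2$, and $\|e_j(x)-e_j(y)\|\lesssim\delta$.
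\item $K_1=\varrho+O(\delta)$, $K_2=1/\varrho+O(\delta)$, and $N(x,y)=N_0+O(\delta)$.
\item Each of $a_1$, $w_1(x)-w_1(y)$, $a_2/\varrho$, and $(w_2(x)-w_2(y))/\varrho$ has the form $(u(x)-u(y))(1+O(\delta))$. In particular, $d\asymp|u(x)-u(y)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\delta^2/4\le m_x(\ell)\le\delta^2$. Suppose that $d>\ell$. Then $|x-y|\le\delta^3d$, so (\ref{eq:K12}) gives $|a_1|\asymp|a_2|\asymp d$. Separation gives $|w_j(x)-w_j(y)|\asymp d$. By (\ref{eq:nev}), the squared distance from $f_{w_j(y)}$ to the line $\mathbb Cf_{w_j(x)}$ is comparable to $d^2\Var_{j,x}\phi_{w_j(y)}$. Therefore
\[
1-|K|^2\ge\max_j\Bigl(1-\frac{|K_j|^2}{\|e_j(x)\|^2\|e_j(y)\|^2}\Bigr)\gtrsim d^2M\gtrsim m_x(d)\gtrsim\delta^2,
\]
by Lemmas \ref{lem:var}(2) and \ref{lem:two}. But (\ref{eq:K}) gives $|1-K|\lesssim\delta^3$, a contradiction for small $\delta$. So $d\le\ell$, and the rest of (1) follows from Lemma \ref{lem:two}.

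Part (2) follows, with $\varrho$ and $N_0$ the values of $v_2/v_1$ and $N$ at one point of the window. Now (\ref{eq:K}) yields $x-y=O(\delta|a_1|)$, and (\ref{eq:K12}) yields $a_2=(\varrho+O(\delta))a_1$. Combined with separation, this proves (3).
\end{proof}

Enumerate a window as $x_1,x_2,\dots$, so that $u(x_i)$ increases. By (3), $u_2(x_i)$ increases too. Set
\[
M_{il}=M(x_i,x_l),\qquad G_{il}=G_{li}=\frac{e(x_l)-e(x_i)}{u(x_l)-u(x_i)},
\]
so $\|G_{il}\|^2\lesssim M_{il}$. The next lemma expresses a cancellation among three such vectors.

\begin{lem}\label{lem:three}
For $i<l<m$, the number
\[
T_{ilm}=\Re\bigl(\langle G_{il},G_{im}\rangle+\langle G_{il},G_{lm}\rangle+\langle G_{im},G_{lm}\rangle\bigr)
\]
satisfies $|T_{ilm}|\lesssim\delta M_{im}$.
\end{lem}

\begin{proof}
Let $B(x,y)=\frac12\|e(x)-e(y)\|^2=\Re(1-K)$. By (\ref{eq:K}),
\begin{equation}\label{eq:B}
(u(x)-u(y))B(x,y)=(x-y)\widetilde N(x,y),\qquad\widetilde N=\Re\Bigl[N(x,y)\frac{\Re a_1}{a_1}\Bigr].
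\end{equation}
The function $\widetilde N$ is symmetric and equals $N_0+O(\delta)$. In particular, $x_i$ increases with $i$.

We claim that, for distinct points $x,x',y$ of the window with $d(x,y)\asymp d(x',y)$,
\begin{equation}\label{eq:lip}
|\widetilde N(x,y)-\widetilde N(x',y)|\lesssim\delta\,d(x,x')/d(x,y).
\end{equation}
It suffices to check this for each ingredient of $\widetilde N$. The functions $Q_j$ and $J_j$ change by $O(d(x,x'))$, which is enough because $d(x,y)\le\delta$. For $\Re a_1/a_1=1-i\Im a_1/a_1$, use $|\Im a_1|\le\delta d(x,y)$ and $|v(x)-v(x')|\le\delta d(x,x')$. For $K_2$, let $w,w',w''$ be the values of $w_2$ at $x,x',y$. Then
\[
|f_w-f_{w'}|\,|f_{w''}|=\frac{|w-w'|}{|w-w''|}\,|f_{w'}|\,|f_w-f_{w''}|,
\]
and $\|f_w-f_{w''}\|\lesssim\delta$. The Schwarz inequality completes the proof of (\ref{eq:lip}).

Let $r=u(x_l)-u(x_i)$ and $r'=u(x_m)-u(x_l)$. By symmetry, assume that $r\le r'$. Expanding in terms of $G_{il}$ and $G_{lm}$, and then using (\ref{eq:B}), we obtain
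\begin{align*}
\tfrac12rr'(r+r')T_{ilm}&=(r+r')B_{im}-rB_{il}-r'B_{lm}\\
&=(x_l-x_i)(\widetilde N_{im}-\widetilde N_{il})+(x_m-x_l)(\widetilde N_{im}-\widetilde N_{lm}).
\end{align*}
Since $x_m-x_l<x_m-x_i$, (\ref{eq:B}) gives $B_{lm}\lesssim B_{im}$. The triangle inequality then gives $B_{il}\lesssim B_{im}$. The first term on the right is therefore $O(rB_{im}\cdot\delta)$. By (\ref{eq:lip}), the second is $O(r'B_{im}\cdot\delta r/r')$. Hence $|T_{ilm}|\lesssim\delta B_{im}/(r')^2\lesssim\delta M_{im}$.
\end{proof}

\begin{prop}\label{prop:count}
For a suitable $\delta>0$, every set of pairwise separated points of $U$ on which $A\le\Lambda$ has $O(\Lambda^{2/3})$ elements.
\end{prop}

\begin{proof}
We may assume that the set is finite. Consider first a window of size $\ell$ with $L$ points. For a set $Y$ of indices, let $V_i(Y)=\sum_{l\in Y\setminus\{i\}}G_{li}$. Lemma \ref{lem:three} gives
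\begin{align*}
\sum_{i\in Y}\|V_i(Y)\|^2&=2\sum_{i<m}\|G_{im}\|^2+2\sum_{i<l<m}T_{ilm}\\
&\lesssim\mathcal E(Y):=\sum_{i<m}(1+\delta(m-i))M_{im},
\end{align*}
where all indices belong to $Y$. If $Y_1$ and $Y_2$ are disjoint, then $V_i(Y_2)=V_i(Y_1\cup Y_2)-V_i(Y_1)$, so
\begin{equation}\label{eq:upper}
\sum_{i\in Y_1}\|V_i(Y_2)\|^2\lesssim\mathcal E(Y_1\cup Y_2).
\end{equation}

We also need a lower bound. Suppose that $i\notin Y$. Contract the second tensor factor of $V_i(Y)$ with $e_2(x_i)$, and project the first onto the orthogonal complement of $e_1(x_i)$. By (\ref{eq:nev}), the result is the projection of $f_{w_1(x_i)}\Theta_1$, where
\[
\Theta_1=\sum_{l\in Y}K_2(x_l,x_i)J_2(x_l)\frac{w_1(x_l)-w_1(x_i)}{u(x_l)-u(x_i)}\,\phi_{w_1(x_l)}.
\]
So $\|V_i(Y)\|^2\gtrsim\Var_{1,x_i}\Theta_1$. Exchanging the tensor factors gives the same bound for an analogous function $\Theta_2$. By Lemma \ref{lem:window}, the coefficients satisfy the hypothesis of Lemma \ref{lem:var}(2), and thus
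\begin{equation}\label{eq:lower}
\|V_i(Y)\|^2\gtrsim|Y|^2+\sum_j\int|f_{w_j(x_i)}\Theta_j|^2\,d\sigma_j.
\end{equation}

Let $r$ be a power of $2$, and let $b$ be an index. Put $Y'=\{b-r,\dots,b-1\}$ and $Y''=\{b+1,\dots,b+r\}$. For indices $i<b-r$ and $m>b+r$, we claim that
\begin{equation}\label{eq:block}
r^2M_{im}\lesssim\|V_i(Y'')\|^2+\|V_m(Y')\|^2.
\end{equation}
Indeed, let $s\le u_j(x_b)$ and $l\in Y''$. Since $x_l$ and $x_b$ are separated, $w_j(x_l)-s$ has argument $O(\delta)$. Its real part is at most $|w_j(x_m)-s|$. So there is no cancellation in the sum $\Theta_j$ associated with $V_i(Y'')$, and $|\Theta_j(s)|\gtrsim r|\phi_{w_j(x_m)}(s)|$. For $s>u_j(x_b)$, the sum associated with $V_m(Y')$ similarly dominates $r|\phi_{w_j(x_i)}(s)|$. Since $|f_w\phi_{w'}|=|f_{w'}\phi_w|$, the claim follows from (\ref{eq:lower}).

Sum (\ref{eq:block}) over $b-8r\le i<b-r$ and $b+r<m\le b+8r$, and apply (\ref{eq:upper}). The result is
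\[
\sum_{i,m}M_{im}\lesssim r^{-1}\mathcal E([b-8r,b+8r]\cap[1,L]).
\]
Now sum over the multiples $b$ of $r$. Every pair with $4r\le m-i<8r$ is counted, and the intervals on the right have bounded overlap. Writing $\mathcal M_r=\sum_{r\le m-i<2r}M_{im}$, we obtain
\[
\mathcal M_{4r}\lesssim\frac1r\sum_{r'\le16r}(1+\delta r')\mathcal M_{r'},
\]
where $r'$ runs over powers of $2$. If $\mathcal M=\max_rr^{1/2}\mathcal M_r$, it follows that
\[
(4r)^{1/2}\mathcal M_{4r}\le C(r^{-1/2}+\delta)\mathcal M.
\]
Fix $\delta\le1/(4C)$, small enough for the preceding arguments. The maximum defining $\mathcal M$ must then be attained at a bounded value of $r$, so $\mathcal M\lesssim L\Lambda$. If $L\ge8$, choose $r\in(L/8,L/4]$. Lemma \ref{lem:window}(1) gives $\mathcal M_r\gtrsim L^2/\ell^2$, and therefore
\[
L\lesssim(\Lambda\ell^2)^{2/3}.
\]
This also holds if $1\le L<8$, because $\Lambda\ell^2\ge\delta^2/4$.

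Finally, for each dyadic $\ell\le1$, the points of the given set with $\ell\le\ell(x)<2\ell$ can be divided into $O(1/\ell)$ windows. Their total number is $\lesssim\sum_\ell\ell^{-1}(\Lambda\ell^2)^{2/3}\lesssim\Lambda^{2/3}$.
\end{proof}

\section{Cusp behavior and regularity}\label{sec:reg}

By (\ref{eq:Pm}), the function
\[
\Xi=(|\chi|+\eps)|W|/R
\]
dominates $|P''|$ on $U$. We show that it is integrable.

\begin{prop}\label{prop:main}
If $V\subset I_0$ is a finite union of compact intervals, then
\[
\int_{V\cap U}\Xi\,dx\lesssim\sum_{x\in\partial V}|W(x)|+\sup_V|W|^{1/3}.
\]
\end{prop}

\begin{proof}
Let $\psi$ be the odd function equal to $\min\{\theta/2,\pi/2-\theta\}$ on $[0,\pi/2]$. Then $\psi(\theta)/\cos\theta$ is Lipschitz on $[-\pi/2,\pi/2]$, and $\chi\psi'\ge|\chi|/2$. Set
\[
\mathcal L=|W|\frac{\psi(\theta)}{\cos\theta}.
\]
Since $\arg W=\theta$, (\ref{eq:ode}) gives, almost everywhere on $U$,
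\[
R\mathcal L'=N\chi\psi'(\theta)|W|+O(\eps|W|).
\]
(The first term is zero when $|\theta|=\pi/3$.) When $\cos\theta$ is small, $|\chi|\ge1/2$ and $\eps\lesssim\cos\theta$. So there are constants $c_0,C>0$ such that
\begin{equation}\label{eq:lyap}
\Xi\le C\mathcal L'+C\,1_E\,\eps|W|/R,\qquad E=\{x\in U:\cos\theta\ge c_0\}.
\end{equation}

Consider a component of $U$ whose right endpoint $x_1$ is a zero of $p$. We claim that $\liminf_{x\uparrow x_1}\mathcal L\le0$. Otherwise, $|W|$ and $\theta$ are bounded below by a positive number near $x_1$. Then $\beta_1^2\lesssim|\Delta|\lesssim v^2\to0$, and (\ref{eq:ode}) gives $v'>0$ near $x_1$, which is incompatible with $v\to0$. Similarly, $\limsup\mathcal L\ge0$ at a left endpoint that is a zero of $p$. Integrating (\ref{eq:lyap}) over subintervals that exhaust the components of $U\cap V$, we see that the term $\mathcal L'$ contributes at most a constant times $\sum_{\partial V}|W|$.

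For dyadic $\Lambda\ge1$, let $E_\Lambda=\{x\in E:\Lambda\le A<2\Lambda\}$. On this set $|W|\asymp1/\Lambda$ and $|\Delta|\asymp\Lambda v^2$, and $\eps|W|/R\lesssim\beta_3/(\Lambda^3v^5)$ by Lemma \ref{lem:Delta}. Only the values $\Lambda\gtrsim1/\sup_V|W|$ occur on $V$, so it suffices to prove that
\begin{equation}\label{eq:level}
\int_{E_\Lambda}\frac{\beta_3}{\Lambda^3v^5}\,dx\lesssim\Lambda^{-1/3}.
\end{equation}

Choose $y_1,y_2,\dots\in E_\Lambda$ successively. Each $y_i$ is separated from its predecessors, and $v(y_i)$ is at most twice the infimum of $v$ over the points available at that step. By Proposition \ref{prop:count}, the process ends after $O(\Lambda^{2/3})$ steps. Attach each $x\in E_\Lambda$ to the first chosen point $y$ from which it is not separated. Then $v(y)\le2v(x)$ and $d(x,y)\lesssim v(x)$.

Fix $y$, and let $x$ be attached to $y$, with $r\le v(x)<2r$ for a dyadic $r$. We claim that
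\begin{equation}\label{eq:length}
|x-y|\lesssim\Lambda r^3.
\end{equation}
If $\Lambda r^2$ exceeds a small constant, this follows from $|x-y|\lesssim d$. Otherwise, Lemma \ref{lem:two} gives $\|e_j(x)-e_j(y)\|\lesssim r\sqrt\Lambda$, so $|N(x,y)|\gtrsim1$, and $|x-y|\lesssim r|1-K|$ by (\ref{eq:K}). Formula (\ref{eq:lambda}) shows that $\|e(y)-\overline{e(y)}\|^2=2\Re\Delta(y)$ and
\[
2(1-K)=\Delta(x)+\overline{\Delta(y)}+\int\bigl(e(x)-\overline{e(y)}\bigr)^2\,d(\sigma_1\times\sigma_2).
\]
Each term on the right is $O(\Lambda r^2)$, and (\ref{eq:length}) follows.

For these points $x$ we also have $|s-w_j(x)|\gtrsim r+|s-w_j(y)|$ for $s\in\R$. By (\ref{eq:length}), the points attached to $y$ contribute to (\ref{eq:level}) at most a constant times
\[
\sum_{r\le1}\frac{\Lambda r^3}{\Lambda^3r^2}\Bigl(1+\sum_j\int_\R\frac{(1+s^2)\,d\sigma_j(s)}{(r+|s-w_j(y)|)^5}\Bigr)\lesssim\frac{A(y)}{\Lambda^2}\lesssim\frac1\Lambda.
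\]
Summing over the $O(\Lambda^{2/3})$ chosen points proves (\ref{eq:level}).
\end{proof}

We now identify the cusps. For the limit pair $(\mu_1,\mu_2)$, the angular derivative of Lemma \ref{lem:chart} is $\lambda_j=\int|f_0|^2\,d\sigma_j$. Let $\E_j$ and $\Var_j$ refer to the probability measure $\lambda_j^{-1}|f_0|^2\,d\sigma_j$.

\begin{lem}\label{lem:cusp}
Consider the conditions
\begin{equation}\label{eq:cusp}
\E_1s^{-2}+\E_2s^{-2}<\infty,\qquad\lambda_1\lambda_2=1,\qquad\E_1s^{-1}+\lambda_1\E_2s^{-1}=0.
\end{equation}
If they hold, then $p(x)/|x|^{1/3}$ has a finite positive limit as $x\to0$. If they fail, then $W_n(x_n)\to0$ whenever $x_n\to0$. In that case, also $W(x)\to0$ and $p(x)=o(|x|^{1/3})$ as $x\to0$.
\end{lem}

\begin{proof}
Assume (\ref{eq:cusp}). By (\ref{eq:nev}) and dominated convergence,
\[
H_j(w)=\lambda_jw\bigl(1+w\,\E_js^{-1}+w^2\,\E_js^{-2}+o(w^2)\bigr)
\]
as $w\to0$ nontangentially. Hence $\varphi_0(w)=w+\kappa w^3+o(w^3)$, where
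\[
\kappa=\Var_1s^{-1}+\lambda_1^2\Var_2s^{-1}>0
\]
by (\ref{eq:hyp}). The number $\Gamma_*=\Gamma_1+\lambda_1\Gamma_2$ is positive, since it is the angular derivative at $0$ of $g_{\mu_1}(\iota_1(w))=\Gamma(0,w,H_1(w))$. By (\ref{eq:gamma}),
\[
N_*:=X_1(0)+\lambda_2X_2(0)=\lambda_2X_2(0)\Gamma_*/\Gamma_1>0.
\]
Let $r=(N_*|x|/\kappa)^{1/3}$. Since $H_2'\to\lambda_2$ nontangentially, we have $\varphi_x(r\zeta)=\varphi_0(r\zeta)+N_*x+o(x)$, locally uniformly for $\zeta\in\HH$. Thus
\[
\frac{\varphi_x(r\zeta)-r\zeta}{\kappa r^3}\to\zeta^3\pm1\quad\text{as }x\to0^\pm.
\]
By Hurwitz's theorem, $w_1(x)/r$ tends to $e^{i\pi/3}$ from the right and to $e^{2i\pi/3}$ from the left. Moreover, $w_2(x)/w_1(x)\to\lambda_1$. Now (\ref{eq:p}) gives
\begin{equation}\label{eq:amplitude}
\lim_{x\to0}\frac{p(x)}{|x|^{1/3}}=\frac{\sqrt3}2\,\Gamma_*\Bigl(\frac{N_*}\kappa\Bigr)^{1/3}.
\end{equation}

Suppose next that $x_n\to0$ and $|W_n(x_n)|\gtrsim1$ along a subsequence. At these points $\Delta=O(v^2)$ and $A=O(1)$, and $w_j=w_{j,n}(x_n)\to0$. The integrals $\int|f_{w_j}\phi_{w_j}|^2\,d\sigma_{j,n}$ are bounded, and weak convergence gives $\E_js^{-2}<\infty$. The same bound shows that the integral of $|f_{w_j}|^2(1+|\phi_{w_j}|)$ over $[-r,r]$ is $O(r)$ for large $n$. Therefore
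\[
\|f_{w_j}\|^2\to\lambda_j,\qquad\E_{j,x_n}\phi_{w_j}\to\E_js^{-1}.
\]
It follows that $v_2/v_1\to\lambda_1$ and $\lambda_1\lambda_2=1$. Formula (\ref{eq:lambda}) now gives $\Delta/v\to-2i(\E_1s^{-1}+\lambda_1\E_2s^{-1})$, and this limit must be zero. So (\ref{eq:cusp}) holds.

The assertion about $W$ is the case of a constant sequence of measures. The assertion about $p$ follows from it, because $|(p^3)'|\lesssim|W|$.
\end{proof}

For a compact interval $I$, let $\|f\|_{BV(I)}$ be the sum of $\|f\|_{L^\infty(I)}$ and the total variation of the distribution $f'$ on the interior of $I$. Condition (\ref{eq:hyp}) is not assumed in the following theorem.

\begin{thm}\label{thm:reg}
Let $\mu_1$ and $\mu_2$ be arbitrary nondegenerate measures, let $p$ be the density of $\mu=\mu_1\star\mu_2$, and let $I$ be a compact interval disjoint from $D_\mu$.
\begin{enumerate}
\item At every zero $x_0\in I$ of $p$, the limit $c(x_0)=\lim_{x\to x_0}p(x)/|x-x_0|^{1/3}$ exists and is finite.
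\item If $k\ge1$ is an integer and $q\ge3k$, then $(p^q)^{(k)}\in BV(I)$. The measure $(p^q)^{(k+1)}$ has no singular continuous part. It can have atoms only when $q=3k$, and then only at cusps.
\item On $I$, the function $p^3$ is a difference of convex functions, and the singular part of $(p^3)''$ is $\sum2c(x_0)^3\delta_{x_0}$, summed over the cusps.
\end{enumerate}
\end{thm}

\begin{proof}
Assume first (\ref{eq:hyp}). Part (1) is contained in Lemma \ref{lem:cusp}. The other statements are local, and $p$ is analytic where it is positive, so we work in $I_0$.

Write $q=3(k+\gamma)$, where $\gamma\ge0$. For $m\le k$, define $f_m=(p^q)^{(m)}$ on $U$, and $f_m=0$ elsewhere. By (\ref{eq:Pm}) and the chain rule,
\begin{equation}\label{eq:fm}
|f_m|\lesssim v^q/R^m=v^{q-3m}|W|^m.
\end{equation}
For $m<k$, the function $f_m$ is thus continuous, vanishes off $U$, and has bounded derivative on $U$. So it is Lipschitz, with distributional derivative $f_{m+1}$.

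In the expansion of $(P^{k+\gamma})^{(k+1)}$, every term but one contains a derivative of $P$ of order at least two. The remaining term is a multiple of $\gamma P^{\gamma-1}(P')^{k+1}$. Hence
\begin{equation}\label{eq:fk}
|f_k'|\lesssim P^\gamma\Xi+\gamma P^{\gamma-1}(P')^2\quad\text{on }U.
\end{equation}
The first term is integrable by Proposition \ref{prop:main}. If $\gamma>0$, integration by parts on the components of $U$ gives
\begin{equation}\label{eq:parts}
\gamma\int_UP^{\gamma-1}(P')^2\,dx\le2\sup_UP^\gamma|P'|+\int_UP^\gamma|P''|\,dx\lesssim1.
\end{equation}
So $f_k'$ is integrable on $U$.

Let $V$ be as in Proposition \ref{prop:main}, and consider a component of the intersection of $U$ with the interior of $V$. If both its endpoints are zeros of $p$, then $f_k$ vanishes somewhere in it, by Rolle's theorem for $f_{k-1}$. Otherwise, one endpoint lies in $U\cap\partial V$. In either case, the limits of $f_k$ at the endpoints are controlled by its variation inside the component and its values on $\partial V$. Summing over the components,
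\begin{equation}\label{eq:BV}
\|f_k\|_{BV(V)}\lesssim\int_{V\cap U}|f_k'|\,dx+\sum_{\partial V}|W|.
\end{equation}
Moreover, the distributional derivative of $f_k$ is the sum of an integrable function and of atoms at the endpoints of the components. By (\ref{eq:fm}) and Lemma \ref{lem:cusp}, $f_k$ is continuous at a zero of $p$ unless $\gamma=0$ and that zero is a cusp. This proves (2). For $k=1$ and $q=3$, the one-sided limits of $f_1$ at a zero are the one-sided derivatives $\pm c(x_0)^3$ of $p^3$, and (3) follows.

If (\ref{eq:hyp}) fails, then the maps $\varphi_x$ are M\"obius and $g_{\mu_1}$ is rational. The two fixed points of $\varphi_x$ either lie on $\partial\Omega$ or are symmetric relative to it. Let $g^\pm$ be the values of $g_{\mu_1}$ at these points. Then $p^2$ is the positive part of $-(g^+-g^-)^2/4$, which is a real-valued rational function of $z(x)$. On each side of a zero $x_0\notin D_\mu$, the density therefore vanishes identically or equals $|x-x_0|^{m/2}$ times a positive analytic function, with $m\ge1$. Since $q/2>k$, all the assertions hold, and there are no cusps.
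\end{proof}

\section{Superconvergence}\label{sec:super}

We first treat convolutions of two measures. No infinite divisibility is needed.

\begin{thm}\label{thm:stab}
Suppose that $\mu_{j,n}\to\mu_j$ weakly for $j=1,2$, where $\mu_1$ and $\mu_2$ are nondegenerate and not both supported on two points. Let $p$ be the density of $\mu=\mu_1\star\mu_2$, and let $I$ be a compact interval disjoint from $D_\mu$. For large $n$, the measure $\mu_{1,n}\star\mu_{2,n}$ is absolutely continuous near $I$, and its density $p_n$ converges to $p$ uniformly on $I$. Moreover, for every integer $k\ge1$ and every $q\ge3k$, the following hold.
\begin{enumerate}
\item The norms $\|(p_n^q)^{(k)}\|_{BV(I)}$ are bounded for large $n$.
\item If $q>3k$, or if $I$ contains no cusp of $p$, then
\[
\lim_{n\to\infty}\bigl\|(p_n^q)^{(k)}-(p^q)^{(k)}\bigr\|_{BV(I)}=0.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The convergence is smooth near points where $p>0$. By compactness, we may therefore assume that $I\subset I_0$, where uniform convergence follows from (\ref{eq:p}). We use the notation in the proof of Theorem \ref{thm:reg}. The estimates there are uniform in $n$, and this gives (1).

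Suppose that $\gamma>0$. The functions $f_{k,n}$ and $f_k$ are then absolutely continuous. For $t>0$, (\ref{eq:fm}) gives $|f_{k,n}|\lesssim t^\gamma$ on $\{P_n\le t\}$. From (\ref{eq:fk}), and from (\ref{eq:parts}) with $\gamma/2$ in place of $\gamma$, we obtain
\[
\int_{\{P_n\le t\}}|f_{k,n}'|\,dx\lesssim t^{\gamma/2}.
\]
The same bounds hold for $f_k$. On the compact set $\{P\ge t/2\}$ the convergence is smooth, and on its complement $P_n\le t$ for large $n$. Letting $t\to0$ proves (2) in this case.

Suppose now that $\gamma=0$ and $I$ contains no cusp. We have $|W|\asymp p^2/|\Delta|$, and the right side does not depend on the local coordinates. So Lemma \ref{lem:cusp} applies at every zero in $I$. It shows that $|W|$ is continuous on $I$ and that $|W_n|\to|W|$ uniformly on $I$.

Given $t\in(0,1)$, the compact set $\{x\in I:|W|\ge t\}$ meets finitely many components of $U\cap I$. In each of these, choose a compact interval containing the corresponding part of that set. Arrange that each endpoint of these intervals is an endpoint of $I$ or is close to a zero of $p$, and that the sum of $|W|$ over the endpoints of the second kind is less than $t$. The convergence is smooth near the chosen intervals. The closure $V$ of their complement in $I$ satisfies $\sup_V|W|\le t$ and $\sum_{\partial V}|W|\le3t$. By (\ref{eq:fk}), (\ref{eq:BV}), and Proposition \ref{prop:main},
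\[
\|f_k\|_{BV(V)}+\limsup_{n\to\infty}\|f_{k,n}\|_{BV(V)}\lesssim t^{1/3}.
\]
Since $t$ is arbitrary, (2) follows.
\end{proof}

An array $\{\nu_{n,i}:n\in\mathbb N,\ 1\le i\le k_n\}$ is \emph{infinitesimal} if $\nu_{n,i}$ converges weakly, uniformly in $i$, to the unit for $\star$. Limits of the row convolutions of such arrays are infinitely divisible \cite{BP,BB08}.

\begin{thm}\label{thm:array}
Let $\{\nu_{n,i}\}$ be an infinitesimal array on $\R$, $\R_+$, or $\T$. Suppose that, for some constants $c_n$, the measures
\[
\delta_{c_n}\star\nu_{n,1}\star\cdots\star\nu_{n,k_n}
\]
converge weakly to a nondegenerate measure $\mu$. Then all the conclusions of Theorem \ref{thm:stab} hold for their densities $p_n$, on every compact interval $I$ disjoint from $D_\mu$.
\end{thm}

\begin{proof}
It suffices to show that every subsequence has a further subsequence to which Theorem \ref{thm:stab} applies. We use the criteria of \cite{BW1} and \cite[Sections 3 and 4]{BW2}. They attach to each $\nu_{n,i}$ a finite positive measure $\rho_{n,i}$ (on $\R$, $[0,+\infty]$, or $\T$) and a real number $\gamma_{n,i}$, with $\max_i\|\rho_{n,i}\|\to0$. The row convolutions converge to the infinitely divisible law with L\'evy--Hin\v cin parameters $(\gamma,\rho)$ if and only if $\sum_i\rho_{n,i}\to\rho$ weakly and $\sum_i\gamma_{n,i}$, corrected by the contribution of $c_n$, tends to $\gamma$ (modulo $2\pi$ on $\T$). On $\T$, they converge to Haar measure if and only if $\sum_i\|\rho_{n,i}\|\to\infty$.

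Split each row into two parts, each carrying asymptotically half of $\sum_i\|\rho_{n,i}\|$. If $\mu$ is Haar measure, both parts converge to Haar measure. Otherwise $\rho\ne0$, and the two partial sums of the measures $\rho_{n,i}$ are tight. Along a subsequence, they converge to nonzero measures. Distribute $c_n$ between the two parts so that the numerical parameter of the first is zero. Then both parts converge to nondegenerate infinitely divisible laws. Such a law has at most one atom \cite{BWZ18,BWZ}, so it is not supported on two points.

The criterion on $\R_+$ is stated in \cite{BW2} for measures with no mass at $0$. If such masses are present, move them to a point $t_n>0$. For fixed $n$, the numbers $\gamma_{n,i}$ stay bounded as $t_n\downarrow0$. By the weak continuity of $\boxtimes$ \cite{BV93}, we can thus choose $t_n$ so small that the convolution of the row, and those of its parts normalized as above, change by less than $1/n$ in the L\'evy metric. A splitting of the modified array then works for the original one.
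\end{proof}

\begin{rem}
The condition $x_0\notin D_\mu$ was used only to make $\Gamma$ finite at the origin. At a point of $D_\mu$, the same proofs apply with $-1/g_\nu$ in place of $g_\nu$. Thus, under (\ref{eq:hyp}), the regularity and convergence statements hold near these points for the boundary values of $\Im(-1/g_\mu)$ in place of $p$. In the additive case, they therefore hold for $\Im F_\mu$ near every point of $D_\mu$.
\end{rem}

\appendix

\section{Sharpness of the exponents}\label{app}

\begin{example}
Let $\nu_t$ be the $\boxplus$-infinitely divisible law for which $F_{\nu_t}^{\langle-1\rangle}$ continues to
\[
\Phi_t(w)=w+\frac t2\Bigl(\frac1{w-1}+\frac1{w-3}\Bigr),\qquad t>0.
\]
Then $\nu_1=\nu_{1/2}\boxplus\nu_{1/2}$, and $\Phi_1(2+\omega)=2-\omega^3/(1-\omega^2)$. For small $r>0$, we obtain $F_{\nu_1}(2+r^3)=2+re^{i\pi/3}+O(r^3)$. Hence the density of $\nu_1$ has a convergent expansion
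\[
p(2+r^3)=\frac{\sqrt3}{8\pi}\Bigl(r-\frac{r^2}2+\cdots\Bigr),
\]
and $p(2+y)^q$ is a positive multiple of $y^{q/3}-\frac q2y^{(q+1)/3}+\cdots$ for $y>0$. If $0<q<3k$, one of these two exponents is a noninteger less than $k$. So $(p^q)^{(k)}$ is unbounded, and the condition $q\ge3k$ in Theorem \ref{thm:reg} cannot be weakened.

The measures $\nu_{1-1/n}=\nu_{1/n}^{\boxplus(n-1)}$ are the row convolutions of an infinitesimal array, and they converge to $\nu_1$. Their densities vanish near $2$, because $\Phi_t'(2)=1-t>0$ for $t<1$. On the other hand, $(p^{3k})^{(k)}$ has a nonzero limit at $2$ from the right. So, for every $k$, the exclusion of cusps when $q=3k$ is necessary in Theorems \ref{thm:stab} and \ref{thm:array}.
\end{example}

Cusps also occur for the multiplicative convolutions \cite[Appendix B]{BWZ}. At any cusp, Theorem \ref{thm:reg}(1) shows that $(p^q)^{(k)}$ is not bounded for $3k-3<q<3k$. Also, $(p^3)'$ jumps there, so it is not the uniform limit of its own translates. The threshold is thus the same in all three cases.

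Finally, the hypothesis on the supports in Theorem \ref{thm:stab} cannot be omitted. Let $b_t=\frac12(\delta_{-t}+\delta_t)$. The arcsine law $b_1\boxplus b_1$ has a positive analytic density near $0$. However, $b_1\boxplus b_{1+1/n}$ gives no mass to $(-1/n,1/n)$, because selfadjoint operators with $X^2=1$ and $Y^2=(1+1/n)^2$ satisfy $\|(X+Y)^{-1}\|\le n$.

\end{document}
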